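\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\re}{\mathrm R}
\newcommand{\im}{\mathrm I}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Simple Truthful PTAS for Combinatorial\\ AC Electric Power Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an auction for AC electric power, demands are complex numbers and the capacity bounds the magnitude of their sum. Chau, Elbassioni and Khonji (AAMAS 2014) gave a deterministic truthful PTAS for multi-minded users whose demands have arguments in $[0,\frac\pi2-\delta]$, and asked whether the margin $\delta>0$ can be removed. We give a short, self-contained proof of their theorem that uses no geometry of the disc beyond monotonicity. The proof also covers $\delta=0$, and it lowers the exponent of the running time from $O(\cot^2(\delta/2)/\epsilon^2)$ to $2/\epsilon+O(1)$. The same dynamic program gives a truthful bi-criteria FPTAS for arguments in $[0,\pi-\delta]$.
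\end{abstract}

\section{Introduction}

A load in an alternating current (AC) system draws both active and reactive power, and the two are recorded together as one complex number. A line or a generator limits the magnitude of the total load. An auction for AC power therefore has a quadratic supply constraint where most auctions have linear ones. Yu and Chau~\cite{YC13} formalized this as the \emph{complex-demand knapsack problem} (\textsc{CKP}).

The users of such a system may misreport both their demands and their values, so one wants an approximation algorithm that can be made truthful by payments. Chau, Elbassioni and Khonji~\cite{CEK14,CEK16} found one for the multi-minded problem \textsc{MultiCKP}, in which each user lists several alternative demands. Their main theorem~\cite[Theorem~4.10]{CEK14} is a truthful PTAS for demands with arguments in $[0,\frac\pi2-\delta]$. Its proof guesses some large demands, inscribes in the disc a polygon adapted to the guess, and solves a knapsack problem with one dimension for each of the $O(1/\epsilon)$ sides. The polygon changes non-monotonically with the bids. Truthfulness then requires further polygons, a dummy user and a trigonometric stability estimate, and this estimate is where $\delta>0$ is needed.

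In this paper we prove the theorem directly, for the whole first quadrant (Theorem~\ref{thm:main}). We charge $O(1/\epsilon)$ users their exact demands against the capacity, and charge all other users points of a common $(n+1)\times(n+1)$ grid. The point is to admit \emph{every} real grid spacing, with no reference to the capacity or to the bids. The resulting range of allocations is plainly independent of the bids, and two observations finish the proof.
\begin{itemize}
\item Dropping two users of small value frees enough room, in each coordinate separately, to round the others up to a grid. So the range contains a near-optimal allocation.
\item A grid can be contracted in each direction until it touches a declared demand. So only polynomially many spacings are needed to optimize over the range exactly.
\end{itemize}
For completeness, Section~\ref{sec:fptas} treats the second and easier result of~\cite{CEK14}, the bi-criteria FPTAS.

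\section{Related Work}

For knapsack problems with a fixed number of linear constraints, Frieze and Clarke~\cite{FC84} obtained a PTAS by guessing the most valuable items. With one constraint and single-minded bidders there is a truthful FPTAS~\cite{BKV05}. For multi-minded bidders, the usual tool is a maximal-in-range rule with VCG payments~\cite{NR07}.

The work closest to our proof is the truthful PTAS of Dobzinski and Nisan~\cite{DN10} for multi-unit auctions. Krysta, Telelis and Ventre~\cite{KTV15} extended it to a fixed number of goods, and~\cite{CEK14} calls this extension as a subroutine. We take three ideas from these papers: exempting a few bidders from rounding, paying for the rounding by dropping the largest remaining demand, and distributing equal bundles by dynamic programming. Their bundle size is a fixed fraction of the supply left by the exempt bidders; in~\cite[Section~5]{DN10} it runs through a fixed geometric list. What we add is to make the bundle size a free real parameter in each coordinate, together with the contraction argument of Lemma~\ref{lem:contract}. This lets their method act on the disc itself.

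Among non-linear problems, \textsc{CKP} in the first quadrant has a truthful $\frac12$-approximation for single-minded users~\cite{YC13}, and no FPTAS unless $\mathrm P=\mathrm{NP}$~\cite{W00,YC13}. Elbassioni and Nguyen~\cite{EN14} gave a non-strategic PTAS for quadratic constraints of fixed completely positive rank. It also avoids polygons, by taking coordinatewise bounds from the solution of a convex relaxation. Klimm et al.~\cite{KPRS19} gave a truthful constant-factor approximation for a more general convex quadratic constraint when only the values are private. The journal version~\cite{CEK16} retains the polygons and leaves the case $\delta=0$ open, and we know of no later solution.

\section{Problem Definitions and Notations}

\subsection{Multi-minded Complex-demand Knapsack Problem}

We use the model of~\cite{CEK14}, and identify $d\in\CC$ with the pair $(d^\re,d^\im)$ of its real and imaginary parts. Write $f\le d$ for the coordinatewise order. Write $f\preceq d$ if $f=0$, or if each coordinate of $f$ has the same sign as that of $d$ and no larger absolute value. (The sign convention for a zero coordinate plays no role below.) In the first quadrant, $f\preceq d$ implies $f\le d$.

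There are $n$ users, a capacity $C>0$, and a public set $\cD\subseteq\CC$ of possible demands, with $0\in\cD$. User $k\in[n]$ declares a finite set $D_k\subseteq\cD$ containing $0$, and a non-negative value for each of its members, with $v_k(0)=0$. Her valuation on all of $\cD$ is given by
\begin{equation}\label{eq:val}
v_k(d)=\max\{v_k(f): f\in D_k,\ f\preceq d\}.
\end{equation}
Both the set and the values are private. All input numbers are rational, and $K=\sum_k|D_k|\ge n$ is the total number of bids.

An allocation $\bd=(d_1,\dots,d_n)\in\cD^n$ has \emph{welfare} $v(\bd)=\sum_kv_k(d_k)$. It is \emph{feasible} if $|\sum_kd_k|\le C$, and $\OPT$ is the largest welfare of a feasible allocation. We write \textsc{MultiCKP}$[0,\phi]$ for the problem in which every non-zero $d\in\cD$ has argument in $[0,\phi]$.

\subsection{Approximation Algorithms}

An allocation $\bd\in\cD^n$ is an \emph{$(\alpha,\beta)$-approximation} if $v(\bd)\ge\alpha\,\OPT$ and $|\sum_kd_k|\le\beta C$. Both of our algorithms use the standard knapsack recursion, in the following form.

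\begin{lemma}\label{lem:dp}
Suppose that each of at most $n$ users has a list of options, and that each option has a value and a label in $\{-M,\dots,M\}^2$. For every attainable $s\in\ZZ^2$, we can find a most valuable selection of one option per user whose labels sum to $s$. The total time is polynomial in $n$, $M$ and the size of the lists.
\end{lemma}

\begin{proof}
Let $W_j(s)$ be the best value obtainable from the first $j$ users with label sum $s$. Then $W_0(0)=0$ and $W_0(s)=-\infty$ for $s\ne0$. For $j\ge1$, $W_j(s)$ is the maximum of $w+W_{j-1}(s-r)$ over the options of user $j$, where $w$ is the value of the option and $r$ its label. Each $W_j$ has at most $(2nM+1)^2$ finite entries, and the selections are recovered by backtracking.
\end{proof}

\subsection{Truthful Mechanisms}

A mechanism maps the declarations to an allocation and to non-negative payments. The utility of a user is her true value for what she receives, minus her payment. The mechanism is \emph{truthful} if a true declaration maximizes her utility whatever the others declare. It is \emph{$\alpha$-socially efficient} if it always returns an $(\alpha,1)$-approximation. We recall the maximal-in-range principle with its proof.

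\begin{lemma}[\cite{NR07}]\label{lem:vcg}
Let $\cS\subseteq\cD^n$ be independent of the declarations. If an algorithm always returns an allocation of maximum declared welfare in $\cS$, then $n$ further runs of it yield payments that make it truthful.
\end{lemma}

\begin{proof}
Compute $h_k=\max_{\bd'\in\cS}\sum_{j\ne k}v_j(d'_j)$ by running the algorithm with $D_k=\{0\}$. If $\bd$ is the chosen allocation, charge user $k$ the amount $h_k-\sum_{j\ne k}v_j(d_j)\ge0$. With true valuation $\bar v_k$, her utility is $\bar v_k(d_k)+\sum_{j\ne k}v_j(d_j)-h_k$. She cannot affect $h_k$ or $\cS$, and declaring $\bar v_k$ makes the algorithm maximize this expression over $\bd\in\cS$.
\end{proof}

\section{A Truthful PTAS for \textsc{MultiCKP}$[0,\frac\pi2]$}\label{sec:ptas}

In this section $\cD\subseteq\RR_+^2$. The only geometric fact that we use is
\begin{equation}\label{eq:mono}
0\le z\le z'\quad\Longrightarrow\quad|z|\le|z'|.
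\end{equation}

\subsection{The Range}

Fix $\epsilon\in(0,1)$ and let $t=\min\{n,\lceil2/\epsilon\rceil\}$. For a \emph{spacing} $u\in\RR_+^2$ and $r\in\ZZ^2$, let $r\circ u$ denote the grid point $(r^\re u^\re,r^\im u^\im)$.

\begin{definition}\label{def:range}
The range $\cS$ consists of all $\bd\in\cD^n$ for which there exist a set $N$ of $t$ users, a spacing $u\in\RR_+^2$, and labels $r_k\in\{0,\dots,n\}^2$ for $k\notin N$, such that
\begin{equation}\label{eq:range}
d_k\le r_k\circ u\ \text{ for all }k\notin N,
\qquad\text{and}\qquad
\Big|\sum_{k\in N}d_k+\sum_{k\notin N}r_k\circ u\Big|\le C.
\end{equation}
We call $(N,u,r)$ a \emph{witness} for $\bd$.
\end{definition}

The definition does not involve the declarations. By~\eqref{eq:mono}, every allocation in $\cS$ is feasible.

\begin{lemma}\label{lem:approx}
Some $\bd\in\cS$ has $v(\bd)\ge(1-\epsilon)\OPT$.
\end{lemma}

\begin{proof}
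Let $(o_1,\dots,o_n)$ be an optimal allocation, and let $N$ consist of $t$ users with the largest values $v_k(o_k)$. If $t=n$, this allocation already lies in $\cS$. Otherwise, among the users outside $N$, let $p$ maximize $o_k^\re$ and let $q$ maximize $o_k^\im$; possibly $p=q$. Set $d_p=d_q=0$, and $d_k=o_k$ for every other user. A user outside $N$ has value at most $\OPT/t$, so
\[
v(\bd)\ge(1-2/t)\OPT\ge(1-\epsilon)\OPT.
\]

Put $u=(o_p^\re/n,\ o_q^\im/n)$. For $k\notin N$ we have $d_k\le nu$. Rounding $d_k$ up to the grid therefore gives a label $r_k\in\{0,\dots,n\}^2$ with $d_k\le r_k\circ u\le d_k+u$. (In a coordinate where $u$ vanishes, so does $d_k$, and we take label $0$.) Hence
\[
\sum_{k\in N}d_k+\sum_{k\notin N}r_k\circ u\ \le\ \sum_{k}d_k+nu\ \le\ \sum_ko_k.
\]
The last inequality holds because dropping $p$ freed $nu^\re$ in the real part and dropping $q$ freed $nu^\im$ in the imaginary part. By~\eqref{eq:mono}, $(N,u,r)$ is a witness for $\bd$.
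\end{proof}

\subsection{Optimizing over the Range}

Let $B=\bigcup_kD_k$, and define the finite set of spacings
\[
U=\{f^\re/j: f\in B,\ j\in[n]\}\times\{f^\im/j: f\in B,\ j\in[n]\}.
\]
Both factors contain $0$, since $0\in B$.

\begin{lemma}\label{lem:contract}
For every $\bd\in\cS$ there is an $\bff\in D_1\times\dots\times D_n$ with $v(\bff)=v(\bd)$ that has a witness whose spacing lies in $U$.
\end{lemma}

\begin{proof}
Let $(N,u,r)$ be a witness for $\bd$. By~\eqref{eq:val}, each user has a demand $f_k\in D_k$ with $f_k\le d_k$ and $v_k(f_k)=v_k(d_k)$. Keep $N$ and the labels, and replace $u^\re$ by
\[
\tilde u^\re=\max\big(\{0\}\cup\{f_k^\re/r_k^\re: k\notin N,\ r_k^\re>0\}\big).
\]
Define $\tilde u^\im$ in the same way. Then $\tilde u\in U$. Since $f_k\le r_k\circ u$ for $k\notin N$, we have $\tilde u\le u$, and $f_k$ vanishes in any coordinate where $r_k$ does. Hence $f_k\le r_k\circ\tilde u$ for $k\notin N$. No term of the sum in~\eqref{eq:range} has increased, so by~\eqref{eq:mono}, $(N,\tilde u,r)$ is a witness for $\bff$.
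\end{proof}

The set $U$ depends on the declarations, but it only serves to locate a maximum over the fixed range $\cS$. Algorithm~\ref{alg} carries out the search.

\begin{algorithm}[!htb]
\caption{\textsc{Grid-PTAS}$(\{v_k,D_k\}_{k\in[n]},C,\epsilon)$}\label{alg}
\begin{algorithmic}[1]
\For{each set $N$ of $t$ users, each choice $(f_k\in D_k)_{k\in N}$, and each $u\in U$}
  \State For $k\notin N$, list the options $(f,r)\in D_k\times\{0,\dots,n\}^2$ with $f\le r\circ u$
  \State Apply Lemma~\ref{lem:dp}, giving option $(f,r)$ the value $v_k(f)$ and the label $r$
  \For{each attainable label sum $s$ with $|\sum_{k\in N}f_k+s\circ u|\le C$}\label{line:test}
    \State Record the allocation formed by $(f_k)_{k\in N}$ and the demands selected for $s$
  \EndFor
\EndFor
\State \Return a recorded allocation of largest welfare
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
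For every $\epsilon\in(0,1)$, \textsc{MultiCKP}$[0,\frac\pi2]$ has a deterministic, truthful, $(1-\epsilon)$-socially efficient mechanism. It uses $K^{2/\epsilon+O(1)}$ arithmetic operations on rationals of polynomial length.
\end{theorem}

\begin{proof}
Fix $N$, $(f_k)_{k\in N}$ and $u$. The first condition in~\eqref{eq:range} is the one that defines the options. The second depends on the labels only through their sum $s$, and it is the test in line~\ref{line:test}. So every recorded allocation lies in $\cS$, and the output is a best allocation among those in $D_1\times\dots\times D_n$ that have a witness with spacing in $U$. By Lemma~\ref{lem:contract}, the output maximizes welfare over all of $\cS$. Lemma~\ref{lem:approx} now gives the approximation ratio, and Lemma~\ref{lem:vcg} gives truthfulness.

The outer loop has at most $K^t(nK)^2$ iterations, each taking $K^{O(1)}$ operations. The test in line~\ref{line:test} is done exactly by comparing squares.
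\end{proof}

\begin{remark}
The running time in~\cite{CEK14} is stated as $|B|^{O(\cot^2(\delta/2)/\epsilon^2)}$, where a demand shared by several users is counted once. Our bound can be put in these terms too. Guess only the $t$ demands $e_1,\dots,e_t\in B$ of the users in $N$, and not their owners. Run the recursion on all users, giving user $k$ the extra option of taking $e_j$ whenever $e_j\in D_k$. Let the table record which indices $j$ have been taken, so that each is taken exactly once. The table grows by a factor of $2^t$, and the total time is $|B|^{O(1/\epsilon)}n^{O(1)}$. Thus we recover~\cite[Theorem~4.10]{CEK14} for every $\delta\ge0$.
\end{remark}

\section{A Truthful FPTAS for \textsc{MultiCKP}$[0,\pi-\delta]$}\label{sec:fptas}

When the capacity may be exceeded slightly, a single fixed grid suffices. This is the approach of~\cite{KTV15,CEK14}, and we claim no new idea here.

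Let $P\ge0$ be a public rational number such that $d^\im\ge0$ and $-d^\re\le Pd^\im$ for all $d\in\cD$. For arguments in $[0,\pi-\delta]$, it suffices that $P\ge\cot\delta$. Real parts can now cancel, so an optimal allocation may give a user more than any of her declared demands. The mechanism may do the same, and for this it needs access to $\cD$.

We assume that, given an axis-parallel box, we can find a point of $\cD$ in it, or see that there is none, in polynomial time. This holds if $\cD$ is an explicit list. It also holds if $\cD$ is a sector with rational boundary directions, with or without the restriction $|d|\le C$: take the point of least magnitude in the intersection of the box and the sector. Theorem~\ref{thm:main} needs no such assumption.

\begin{theorem}\label{thm:fptas}
In this setting, for every $\epsilon>0$ there is a deterministic truthful mechanism that returns a $(1,1+\epsilon)$-approximation in time polynomial in the input size, $P$ and $1/\epsilon$.
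\end{theorem}

\begin{proof}
Let $L=\epsilon C/(4n)$ and $M=\lceil(P+1)C/L\rceil$. For $r\in\{-M,\dots,M\}^2$, let $Q_r$ be the square $Lr+[0,L]^2$. Let $\cS'$ consist of all $\bd\in\cD^n$ that have labels $r_k$ with
\[
d_k\in Q_{r_k}\ \text{ for all }k,\qquad\text{and}\qquad\Big|L\sum_kr_k\Big|\le(1+\tfrac\epsilon2)C.
\]
This range is independent of the declarations. Whenever $d_k\in Q_{r_k}$ for all $k$, we have
\begin{equation}\label{eq:err}
\Big|\sum_kd_k-L\sum_kr_k\Big|\le2nL=\tfrac\epsilon2C.
\end{equation}
So every $\bd\in\cS'$ satisfies $|\sum_kd_k|\le(1+\epsilon)C$.

Conversely, let $\bd$ be feasible. Its imaginary parts sum to at most $C$. Its negative real parts therefore sum to at least $-PC$, and so its positive real parts sum to at most $(P+1)C$. Thus each $d_k$ lies in some square $Q_{r_k}$, and $\bd\in\cS'$ by~\eqref{eq:err}. The maximum welfare over $\cS'$ is therefore at least $\OPT$.

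It remains to find this maximum. For each user $k$, label $r$ and demand $f\in D_k$, look for a point $g\in\cD$ in the box $\{g\in Q_r:f\preceq g\}$. If there is one, make it an option for user $k$, with label $r$ and value $v_k(g)$. By~\eqref{eq:val}, every point of $\cD\cap Q_r$ is worth at most as much to her as one of her options with label $r$. Now apply Lemma~\ref{lem:dp}, and return the best selection whose label sum $s$ satisfies $|Ls|\le(1+\frac\epsilon2)C$. This maximizes welfare over $\cS'$, so Lemma~\ref{lem:vcg} applies. The time bound follows from $M=\lceil4n(P+1)/\epsilon\rceil$.
\end{proof}

\section{Conclusion}

Admitting every grid spacing into the range reduces the truthful PTAS for \textsc{MultiCKP} to one rounding step, one contraction step and the knapsack recursion. It also removes the margin $\delta$.

The disc entered Section~\ref{sec:ptas} only through~\eqref{eq:mono} and a membership test. The same proof therefore applies when the total demand must lie in any downward-closed subset of $\RR_+^m$, convex or not, with an efficient membership test. One takes $t=\min\{n,\lceil m/\epsilon\rceil\}$ and drops one user per coordinate, and obtains a truthful $(1-\epsilon)$-approximation with $K^{O(m/\epsilon)}$ operations and tests.

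\end{document}
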